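\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{{\bf Optimal Hardness of Covering Linear Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
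\maketitle

\begin{abstract}
The covering number of a system of linear equations is the smallest number of feasible subsystems into which it can be partitioned. Over the reals, this is the number of components needed for an exact fit in mixed linear regression. Over finite fields, it is closely related to the critical number of Crapo and Rota.
We prove that the promise that two subsystems suffice does not allow an efficient algorithm to improve significantly on the trivial bounds.
For every $\eps>0$, it is $\NP$-hard under randomized reductions to distinguish rational systems of $N$ equations with covering number at most $2$ from those with covering number larger than $N^{1-\eps}$.
Over the field of size $q$, we obtain a gap of $2$ versus $(1-\eps)(q-1)\log_q N$ for the covering number and of $2$ versus $(1-\eps)\log_q N$ for the critical number. Both leading constants are optimal.
The proof combines a reduction from Label Cover with a Boolean polynomial in which most pairs of maximal monomials are disjoint.
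\end{abstract}

\section{Introduction}

A set of assignments {\em covers} a system $\calA$ of linear equations over a field $\F$ if every equation of $\calA$ is satisfied by at least one of them. The {\em covering number} $\cov(\calA)$ is the minimum size of such a set, and is infinite if some single equation has no solution. Equivalently, it is the minimum number of feasible subsystems that partition $\calA$.

Over the reals, the problem of computing the covering number was introduced by Amaldi and Mattavelli~\cite{AM02}, under the name MIN PFS, as a formulation of piecewise linear model estimation. It is also the noiseless case of {\em mixed linear regression}. There one is given samples $(a_i,b_i) \in \R^d \times \R$ and looks for a few vectors $z \in \R^d$ such that each sample satisfies $\langle a_i,z\rangle=b_i$ for one of them (see, e.g.,~\cite{YCS14}).
Over finite fields, the covering number belongs to the study of covering complexity, which began with the work of Guruswami, H{\aa}stad, and Sudan~\cite{GHS02} on hypergraph coloring.

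A homogeneous version of this parameter is much older. The {\em critical number} $\crit(X)$ of a collection $X$ of vectors in $\F_q^d$ is the minimum codimension of a linear subspace that contains no vector of $X$, and is infinite if $0 \in X$. It was introduced by Crapo and Rota~\cite{CR70} as a common framework for colorings, nowhere-zero flows, and linear codes (see~\cite{Kung96}). For example, it is the least redundancy of a linear code that detects every error pattern in $X$.

For a system $\calA$ of $N$ individually solvable equations, one trivially has $\cov(\calA) \leq N$. Over $\F_q$, a greedy algorithm shows that every such system and every collection $X$ of $N$ nonzero vectors satisfy
\begin{equation}\label{eq:greedy}
\cov(\calA) \leq (q-1)\cdot(\lfloor \log_q N\rfloor+1)+1
\qquad\mbox{and}\qquad
\crit(X) \leq \lfloor \log_q N\rfloor+1
\end{equation}
(see Proposition~\ref{prop:greedy}). At the other extreme, if $\cov(\calA)=1$ then Gaussian elimination finds an optimal cover. This work determines how well one can do in the next case, where $\cov(\calA) \leq 2$. We begin with what is known about this problem and its relatives.

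\subsection{Covering and Satisfying Linear Equations}

Amaldi and Mattavelli~\cite{AM02} proved that it is $\NP$-hard to approximate the covering number of a rational system within any factor smaller than $3/2$. The $\NP$-hardness of solving mixed linear regression with two components was also shown by Yi, Caramanis, and Sanghavi~\cite{YCS14}. These results leave open whether the problem becomes tractable once the algorithm may use many more components than necessary, say polynomially many in the number of variables.

Much more is known about maximizing the number of equations satisfied by a single assignment. Over $\Q$, Amaldi and Kann~\cite{AK95} proved hardness within a factor of $N^\delta$ for some $\delta>0$, and Feige and Reichman~\cite{FR06} improved the factor to $N^{1-\eps}$ under randomized reductions. These gaps are amplified by merging several equations into one. This operation also decreases the fraction of equations satisfied in the completeness case, so it does not preserve a bounded covering number. Gaps of $1-\eps$ versus $1/q+\eps$ over prime fields $\F_q$ and of $1-\eps$ versus $\eps$ over $\Q$ were established by H{\aa}stad~\cite{Has01} and by Guruswami and Raghavendra~\cite{GR09}, respectively. Such statements allow some equations to remain unsatisfied, whereas a cover has to account for all of them.

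Over $\F_2$, Dinur and Kol~\cite{DK13} proved that it is $\NP$-hard to distinguish covering number $2$ from $\Omega(\log\log\log N)$. Bhangale, Harsha, and Varma~\cite{BHV20} obtained a gap of $2$ versus $\Omega(\log\log N)$ under quasi-polynomial time reductions. Both results hold for equations with four variables each. As for the critical number, the vectors that represent the edges of a graph $G$ have critical number $\lceil \log_q \chi(G)\rceil$. The hardness of the chromatic number~\cite{FK98} thus rules out constant factor approximations, though on instances whose optimum may be logarithmic.

\subsection{Our Contribution}

We show that the bounds above are essentially the best that an efficient algorithm can guarantee, even when the optimum is $2$.
Throughout the paper, a {\em randomized reduction} runs in polynomial time, always maps YES instances to YES instances, and maps NO instances to NO instances with probability at least $2/3$. A problem that is $\NP$-hard under such reductions has no polynomial time algorithm unless $\NP=\ZPP$.

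Our first result concerns systems with rational coefficients. Their covering number is the same over $\Q$, $\R$, and $\mathbb{C}$.

\begin{theorem}\label{thm:Q}
For every $\eps>0$, it is $\NP$-hard under randomized reductions to decide whether a given system $\calA$ of $N$ linear equations over $\Q$ satisfies $\cov(\calA) \leq 2$ or $\cov(\calA) > N^{1-\eps}$.
\end{theorem}

In terms of regression, data that is generated exactly by two linear functions cannot be efficiently fitted even by $N^{1-\eps}$ linear functions, unless $\NP=\ZPP$.
The theorem follows from a sharper statement. Define the {\em rank} of a system as the rank of its coefficient matrix. Any $s$ equations with linearly independent coefficient vectors can be satisfied simultaneously, and it is hard to do noticeably better than that.

\begin{theorem}\label{thm:rank}
For every $\eps>0$ and every integer $C \geq 2$, it is $\NP$-hard under randomized reductions to distinguish between the following cases for a given system of $N=d^C$ linear equations in $d$ variables over $\Q$.
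\begin{enumerate}
  \item The system is covered by two assignments from $\{0,1\}^d$.
  \item For every $s$, every feasible subsystem of rank $s$ has at most $(1+\eps)\cdot s$ equations.
\end{enumerate}
\end{theorem}

For finite fields, we match both bounds in~\eqref{eq:greedy}, including their leading constants.

\begin{theorem}\label{thm:Fq}
For every prime power $q$ and every $\eps \in (0,1)$, the following problems are $\NP$-hard under randomized reductions.
\begin{enumerate}
  \item\label{itm:cov} Given a system $\calA$ of $N$ linear equations over $\F_q$, decide whether $\cov(\calA) \leq 2$ or $\cov(\calA) > (1-\eps)(q-1)\log_q N$.
  \item\label{itm:crit} Given a collection $X$ of $N$ vectors over $\F_q$, decide whether $\crit(X) \leq 2$ or $\crit(X) > (1-\eps)\log_q N$.
\end{enumerate}
\end{theorem}

Two comments on the scope of these results are in order. Our equations involve many variables each, so Theorem~\ref{thm:Fq} does not improve on~\cite{DK13,BHV20} for equations of bounded arity. Also, Theorem~\ref{thm:Q} is about covering points by graphs of linear functions. It makes no claim about the variant in which vertical hyperplanes are allowed as well.

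\subsection{Overview of Proofs}

All three theorems are derived from a single construction, which works over every field. It yields a distribution over systems of equations in $d$ variables, which we call {\em tests}. In the YES case, there are two assignments such that every test is solved in full by one of them. In the NO case, each assignment solves a random test with probability at most $d^{-A}$, where $A$ is a constant of our choice.

Given this distribution, we sample $N$ tests and replace each of them by a random linear combination of its equations. The union bound over the assignments costs a factor of roughly $d$ in the gap. This loss is negligible precisely because the error of a test is smaller than any prescribed power of $1/d$. Achieving such an error is the main task, and we do it in three steps.

\paragraph{A test with two solutions.}
We start from Label Cover and introduce a variable $x_{u \mapsto a}$ for every vertex $u$ and label $a$, meant to indicate that $u$ is labeled by $a$. As in the work of Arora, Babai, Stern, and Sweedyk~\cite{ABSS97}, simple linear constraints ensure that in the NO case most vertices have many labels with $x_{u \mapsto a} \neq 0$. Now pick a vertex $u$ and a random Boolean function $\phi$ on its labels, and require that
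\[\phi(a)\cdot x_{u \mapsto a} = y_{u,a} \qquad \mbox{for every label $a$},\]
where the $y_{u,a}$ are new variables. If $x$ encodes a labeling, then these equations hold either with $y=0$ or with $y=x$. On the other hand, if $g$ of the values $x_{u \mapsto a}$ are nonzero, then for any fixed $y$ they hold with probability at most $2^{-g}$.

\paragraph{Polynomially small error.}
The error of this test is dominated by the probability of picking a vertex with few nonzero values. To reduce it, we replace the vertex by a {\em view}, which reads short hash values of the labels of about $\log n/\log\log n$ vertices, where $n$ is the size of the instance. There are polynomially many views, each with polynomially many possible values, and all but a $1/n$ fraction of them are useful. This gives polynomially small error. It does not give an error below $1/d$, because every view needs variables of its own.

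\paragraph{Error smaller than the inverse dimension.}
Suppose that we pick $K$ independent views, so that one of them is useful except with probability $n^{-K}$. A general Boolean function of their values would require variables for all $K$-tuples of views, and nothing would be gained. We therefore want a random Boolean function that is sensitive to each one of the $K$ views, and yet is a sum of functions of only $D \ll K$ views each.

We obtain it from a polynomial $f$ that is Boolean on the Boolean cube and has $K$ maximal monomials, each of which shares variables with at most $D$ of them. We attach a view to every maximal monomial. Into every variable of $f$ we substitute a random Boolean function of the views attached to the monomials containing it. Each monomial then depends on at most $D$ views, so $n^{O(D)}$ variables suffice. At the same time, a change in the value of one view refreshes all the variables of a maximal monomial, and this changes $f$ with constant probability however the other variables are set. The latter argument looks only at a leading coefficient, so it applies to arbitrary solutions of our linear constraints and not just to actual labelings.

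The polynomial $f$ is an iterated composition of a quadratic function due to Ambainis~\cite{Amb06}. The use of iterated low degree Boolean functions to keep a dimension small goes back to Nisan and Szegedy~\cite{NS94} and to Nisan and Wigderson~\cite{NW95}.

\subsection{Outline}

Section~\ref{sec:prelim} collects the facts that we need on Label Cover and on polynomials. The polynomial $f$ is constructed in Section~\ref{sec:poly}, and the distribution of tests in Section~\ref{sec:tests}. Theorems~\ref{thm:Q},~\ref{thm:rank}, and~\ref{thm:Fq} are derived in Section~\ref{sec:cover}, which also contains the algorithm behind~\eqref{eq:greedy}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$ unless another base is indicated. Our algorithms sample uniformly from sets whose sizes need not be powers of $2$. This can be implemented by rejection sampling, with an arbitrary element of the set used in the exponentially unlikely event of a timeout.

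\subsection{Label Cover}

\begin{definition}
A {\em Label Cover} instance $\calL=(U,V,E,\Sigma,\pi)$ consists of a bipartite multigraph $(U,V,E)$, an alphabet $\Sigma$, and a map $\pi_e:\Sigma \rightarrow \Sigma$ for every $e \in E$. A labeling $\sigma: U \cup V \rightarrow \Sigma$ satisfies an edge $e=(u,v)$, where $u \in U$ and $v \in V$, if $\pi_e(\sigma(u))=\sigma(v)$. The largest fraction of edges satisfied by a labeling is denoted by $\val(\calL)$. In an instance of size $n$, each of $|U|$, $|V|$, $|E|$, and $|\Sigma|$ is at most $n$.
\end{definition}

We rely on the following theorem of Dinur and Steurer, which builds on the PCP of Moshkovitz and Raz~\cite{MR10}.

\begin{theorem}[\cite{DS14}]\label{thm:DS}
For every constant $c>0$, it is $\NP$-hard to decide whether a given Label Cover instance $\calL$ of size $n$ satisfies $\val(\calL)=1$ or $\val(\calL) \leq 1/\log^c n$.
\end{theorem}

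\subsection{Nonzero Values of Polynomials}

The next lemma is standard (see, e.g.,~\cite{NS94}).

\begin{lemma}\label{lemma:cube}
A nonzero multilinear polynomial of degree $\Delta$ over any field is nonzero on at least a $2^{-\Delta}$ fraction of the points of the Boolean cube.
\end{lemma}

\begin{proof}
Fix a monomial of degree $\Delta$ with a nonzero coefficient. Setting the variables outside this monomial does not change its coefficient. Every such setting therefore leaves a nonzero multilinear polynomial in $\Delta$ variables, which is nonzero somewhere on $\{0,1\}^\Delta$.
\end{proof}

We also use the following consequence of the formula for the minimum distance of generalized Reed--Muller codes.

\begin{lemma}[\cite{DGM70}]\label{lemma:RM}
If a polynomial of degree at most $k$ over $\F_q$ is nonzero at some point of $\F_q^m$, then it is nonzero on at least a $q^{-\lceil k/(q-1)\rceil}$ fraction of the points of $\F_q^m$.
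\end{lemma}

\section{A Boolean Polynomial with Mostly Disjoint Monomials}\label{sec:poly}

This section provides the polynomial on which our tests are based. We identify a multilinear monomial with its set of variables.

\begin{lemma}\label{lemma:poly}
For every integer $j \geq 0$ there exist a finite set $I$, a nonempty family $\calS$ of $2^j$-subsets of $I$ whose union is $I$, and a multilinear polynomial $f(\xi)=\sum_{T \subseteq I} c_T \prod_{i \in T}\xi_i$ with integer coefficients, such that
\begin{enumerate}
  \item\label{itm:bool} $f(\xi) \in \{0,1\}$ for every $\xi \in \{0,1\}^I$,
  \item\label{itm:top} $c_S \in \{-1,1\}$ for every $S \in \calS$,
  \item\label{itm:contain} every set $T$ with $c_T \neq 0$ is contained in a member of $\calS$, and
  \item\label{itm:disjoint} every member of $\calS$ intersects at most a $\frac{4}{j+4}$ fraction of the members of $\calS$.
\end{enumerate}
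\end{lemma}

\begin{proof}
We use the quadratic function of~\cite{Amb06} in the form
\[P(z_1,z_2,z_3,z_4)=z_2+z_3-z_1z_2-z_2z_3-z_3z_4+z_1z_4.\]
For Boolean $a$ and $b$ we have $|a-b|=a+b-2ab$, so every $z \in \{0,1\}^4$ satisfies
\[2P(z)=|z_1-z_2|+|z_2-z_3|+|z_3-z_4|-|z_1-z_4|.\]
The right-hand side is at most $3$, and it is nonnegative by the triangle inequality. Since $P(z)$ is an integer, it lies in $\{0,1\}$. Note that the quadratic monomials of $P$ are the four edges of the cycle $1,2,3,4$.

We proceed by induction on $j$. For $j=0$, take $I=\{1\}$, $\calS=\{I\}$, and $f=\xi_1$. Given $(I,\calS,f)$ for $j$, take four copies $(I_a,\calS_a,f_a)$, $a \in \{1,2,3,4\}$, on pairwise disjoint sets of variables. Let $I'$ be the union of the sets $I_a$, let $f'=P(f_1,f_2,f_3,f_4)$, and let
\[\calS'=\{S_a \cup S_b \mid \mbox{$\{a,b\}$ is an edge of the cycle},~S_a \in \calS_a,~S_b \in \calS_b\}.\]
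The polynomial $f'$ is multilinear with integer coefficients, and the members of $\calS'$ are $2^{j+1}$-subsets whose union is $I'$. Item~\ref{itm:bool} follows from the corresponding property of $P$. For Item~\ref{itm:top}, the monomial $S_a \cup S_b$ arises only from the term $\pm f_af_b$, where its coefficient is $\pm c_{S_a}c_{S_b}$. For Item~\ref{itm:contain}, every monomial of $f'$ is a monomial of some $f_a$ or of a product $f_af_b$ along an edge of the cycle. In both cases it is contained in a member of $\calS'$.

For Item~\ref{itm:disjoint}, put $\tau=\frac{4}{j+4}$ and fix $S_a \cup S_b \in \calS'$. A uniform member of $\calS'$ is obtained by choosing a uniform edge of the cycle and, independently, a uniform set in each of the two corresponding copies. The chosen edge equals $\{a,b\}$ with probability $1/4$, shares exactly one endpoint with it with probability $1/2$, and is disjoint from it otherwise. Hence the chosen member intersects $S_a \cup S_b$ with probability at most
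\[\frac14\cdot\big(1-(1-\tau)^2\big)+\frac12\cdot\tau=\tau-\frac{\tau^2}{4}=\frac{4(j+3)}{(j+4)^2}\leq\frac{4}{j+5},\]
which completes the induction.
\end{proof}

\section{Linear Tests with Two Solutions}\label{sec:tests}

The goal of this section is the following theorem. We say that an assignment {\em solves} a system if it satisfies all of its equations.

\begin{theorem}\label{thm:tests}
For every integer $A \geq 1$ there exists a randomized polynomial time algorithm that, given a Label Cover instance $\calL$ of sufficiently large size $n$, outputs an integer $d$ with $n \leq d \leq n^{O(1)}$ and a polynomial time sampler for a distribution $\calD$. The distribution is over systems of linear equations in $d$ variables with integer coefficients, and has the following properties.
\begin{enumerate}
  \item If $\val(\calL)=1$, then there always exist $z^0,z^1 \in \{0,1\}^d$ such that every system in the support of $\calD$ is solved over $\Z$ by $z^0$ or by $z^1$.
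  \item If $\val(\calL) \leq 1/\log^4 n$, then with probability at least $9/10$ the distribution satisfies
  \begin{equation}\label{eq:sound}
  \Pr_{(M,b) \sim \calD}[Mz=b] \leq d^{-A} \qquad \mbox{for every field $\F$ and every $z \in \F^d$}.
  \end{equation}
\end{enumerate}
\end{theorem}

For the rest of the section, fix an instance $\calL=(U,V,E,\Sigma,\pi)$ of size $n$, where $n$ is sufficiently large in terms of $A$.

\subsection{Probes and Views}

Set
\[\lambda=\lceil \log n\rceil, \qquad g=\lambda^2, \qquad L=\lceil 4\lambda/\log\lambda\rceil,\]
and let $p$ be a prime with $2\lambda^6 \leq p \leq 4\lambda^6$. Identify $\Sigma$ with a subset of $\{0,1\}^\lambda$. For $t \in \Z_p$, define $h_t:\Sigma \rightarrow \Z_p$ by $h_t(a)=\sum_{i=1}^{\lambda}a_it^{i-1}$. Two distinct labels have the same image under $h_t$ for fewer than $\lambda$ values of $t$.

A {\em probe} is a pair $(e,t) \in E \times \Z_p$. The {\em vertex} of the probe is the endpoint of $e$ in $U$. There are at most $np \leq n^2$ probes. A {\em view} is a sequence of $L$ probes, and its set of possible values is $\Gamma=\Z_p^L$. Since $p \leq \lambda^7$, we have
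\begin{equation}\label{eq:Gamma}
|\Gamma| \leq \lambda^{7L} \leq 2^{28\lambda}\cdot\lambda^7 \leq n^{29}.
\end{equation}

Let $W$ be a list of $n^3$ views chosen uniformly and independently. Different entries of the list are regarded as different views even if they happen to coincide. We call $W$ {\em dispersing} if for every set $B$ consisting of at most a $1/\lambda$ fraction of the probes, at most a $1/n$ fraction of the views in $W$ have all their probes in $B$. The next lemma is the usual probabilistic construction of dispersers (cf.~\cite{Sip88,Zuc96}).

\begin{lemma}\label{lemma:disperse}
The list $W$ is dispersing with probability at least $9/10$.
\end{lemma}

\begin{proof}
For a fixed set $B$ as above, a random view has all its probes in $B$ with probability at most $\lambda^{-L} \leq n^{-4}$. The probability that this happens for at least $n^2$ views of $W$ is at most $(n^3\cdot n^{-4})^{n^2}$. There are at most $2^{n^2}$ choices of $B$, so the failure probability is at most $(2/n)^{n^2}$.
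\end{proof}

\subsection{Proof of Theorem~\ref{thm:tests}}

Let $j$ be a constant that will be chosen at the end of the proof, and let $I$, $\calS$, and $f=\sum_T c_T\prod_{i \in T}\xi_i$ be given by Lemma~\ref{lemma:poly}. Put $K=|\calS|$, and let $D$ be the largest number of members of $\calS$ that one member of $\calS$ intersects, itself included. Thus,
\begin{equation}\label{eq:D}
1 \leq D \leq \frac{4K}{j+4}.
\end{equation}
The algorithm chooses the random list $W$. The distribution $\calD$ is determined by $\calL$ and $W$ as follows.

\paragraph{The variables.}
A {\em site} is an element of $U \cup V \cup W$. The possible values of a site are $\Sigma$ if it is a vertex and $\Gamma$ if it is a view. A {\em local assignment} gives values to at most $D+1$ sites. It is {\em inconsistent} if at least one of the following holds.
\begin{itemize}
  \item For some edge $e=(u,v)$, it gives $u$ and $v$ values $a$ and $b$ with $\pi_e(a) \neq b$.
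  \item For some view $w$ whose $r$th probe is $(e,t)$, it gives $w$ a value $\gamma$ and gives the vertex of this probe a value $a$ with $\gamma_r \neq h_t(a)$.
\end{itemize}
There is a variable $x_\alpha$ for every local assignment $\alpha$, and a variable $y_{u,a}$ for every $u \in U$ and $a \in \Sigma$. We write $x_{\alpha,\, s \mapsto a}$ for the variable of the extension of $\alpha$ that gives a new site $s$ the value $a$, and we omit $\alpha$ when it is empty. By~\eqref{eq:Gamma}, there are fewer than $n^{33}$ pairs of a site and a value. The total number $d$ of variables therefore satisfies
\begin{equation}\label{eq:d}
n \leq d \leq n^{33(D+1)}+n^2 \leq n^{68D}.
\end{equation}

\paragraph{The basic equations.}
Every test contains the following equations, which are the equality constraints of the Sherali--Adams relaxation~\cite{SA90}:
\begin{align}
x_\emptyset &= 1, \label{eq:B1}\\
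x_\alpha &= \sum_{a} x_{\alpha,\, s \mapsto a} && \mbox{for every $\alpha$ on at most $D$ sites and every other site $s$}, \label{eq:B2}\\
x_\alpha &= 0 && \mbox{for every inconsistent $\alpha$}. \label{eq:B3}
\end{align}
The sum in~\eqref{eq:B2} is over all possible values of $s$.

\paragraph{The random equations.}
For every $S \in \calS$, choose a view $w_S \in W$ uniformly and independently. For $i \in I$ and $T \subseteq I$, define
\[W_i=\{w_S \mid S \in \calS,~i \in S\} \qquad\mbox{and}\qquad W_T=\bigcup_{i \in T}W_i.\]
If $T$ is contained in some $S_0 \in \calS$, then every member of $\calS$ that intersects $T$ also intersects $S_0$, so $|W_T| \leq D$. In particular, $|W_i| \leq D$ for every $i \in I$, and $|W_T| \leq D$ whenever $c_T \neq 0$.

Next, for every $i \in I$, independently choose a uniformly random function $\phi_i:\Gamma^{W_i} \rightarrow \{0,1\}$. For $u \in U$ and $a \in \Sigma$, consider the linear form
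\begin{equation}\label{eq:Lambda}
\Lambda_{u,a}(x)=\sum_{T:\,c_T \neq 0}c_T\sum_{\beta \in \Gamma^{W_T}}\Big(\prod_{i \in T}\phi_i(\beta|_{W_i})\Big)\cdot x_{\beta,\, u \mapsto a}.
\end{equation}
A sample from $\calD$ consists of the basic equations together with the equations
\begin{equation}\label{eq:test}
\Lambda_{u,a}(x)=y_{u,a} \qquad \mbox{for all $u \in U$ and $a \in \Sigma$}.
\end{equation}
Since $|I|$, $K$, and $D$ are constants, it can be generated in polynomial time.

\begin{proposition}[Completeness]\label{prop:complete}
If $\val(\calL)=1$, then for every choice of $W$ there are two assignments in $\{0,1\}^d$ such that every system in the support of $\calD$ is solved by one of them.
\end{proposition}

\begin{proof}
Let $\sigma$ be a labeling that satisfies all the edges. Extend it to the views as follows: if the $r$th probe of $w$ is $(e,t)$ and its vertex is $u$, then the $r$th coordinate of $\sigma(w)$ is $h_t(\sigma(u))$. Let $x_\alpha=1$ if $\alpha$ is a restriction of $\sigma$, and $x_\alpha=0$ otherwise. The basic equations hold, because no restriction of $\sigma$ is inconsistent.

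Fix any test, and define $\xi \in \{0,1\}^I$ by $\xi_i=\phi_i(\sigma|_{W_i})$. Only $\beta=\sigma|_{W_T}$ can contribute to the inner sum in~\eqref{eq:Lambda}, hence
\[\Lambda_{u,a}(x)=f(\xi)\cdot x_{u \mapsto a} \qquad \mbox{for all $u$ and $a$}.\]
By Item~\ref{itm:bool} of Lemma~\ref{lemma:poly}, $f(\xi) \in \{0,1\}$. The test is thus solved by $x$ together with either $y=0$ or $y=(x_{u \mapsto a})_{u,a}$. These two assignments do not depend on the test.
\end{proof}

\begin{proposition}[Soundness]\label{prop:sound}
Suppose that $\val(\calL) \leq 1/\log^4 n$ and that $W$ is dispersing. Then every assignment $(x,y)$ over any field $\F$ solves a random system from $\calD$ with probability at most $2n^{-K}$.
\end{proposition}

\begin{proof}
We may assume that $x$ satisfies the basic equations, as otherwise the probability is zero. For a vertex $s \in U \cup V$, let $\supp(s)=\{a \in \Sigma \mid x_{s \mapsto a} \neq 0\}$. This set is nonempty by~\eqref{eq:B1} and~\eqref{eq:B2}. Call a probe $(e,t)$ with vertex $u$ {\em good} if $h_t$ takes at least $g$ distinct values on $\supp(u)$. The proof rests on two claims.

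\begin{claim}\label{claim:good}
All but at most a $1/\lambda$ fraction of the probes are good.
\end{claim}

\begin{claim}\label{claim:pass}
Fix views $(w_S)_{S \in \calS}$, at least one of which contains a good probe. Then, over the choice of the functions $\phi_i$, the equations~\eqref{eq:test} all hold with probability at most $(1-2^{-2^j})^g$.
\end{claim}

We first deduce the proposition. Since $W$ is dispersing, Claim~\ref{claim:good} implies that at most a $1/n$ fraction of its views contain no good probe. The $K$ views $w_S$ are independent, so the probability that none of them contains a good probe is at most $n^{-K}$. By Claim~\ref{claim:pass}, the test is solved with probability at most
\[n^{-K}+(1-2^{-2^j})^g.\]
As $g \geq \log^2 n$ while $j$ and $K$ are constants, the second term is at most $n^{-K}$ for sufficiently large $n$. We now prove the claims.

\begin{proof}[Proof of Claim~\ref{claim:good}]
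For every $v \in V$, fix a label $\sigma(v) \in \supp(v)$. Consider an edge $e=(u,v)$. By~\eqref{eq:B2}, there is a label $a$ with $x_{u \mapsto a,\, v \mapsto \sigma(v)} \neq 0$, and by~\eqref{eq:B3} it satisfies $\pi_e(a)=\sigma(v)$. The same two equations give
\[x_{u \mapsto a}=\sum_{b \in \Sigma}x_{u \mapsto a,\, v \mapsto b}=x_{u \mapsto a,\, v \mapsto \sigma(v)} \neq 0.\]
Thus $\supp(u)$ contains a label that $\pi_e$ maps to $\sigma(v)$.

Let $\mu$ be the fraction of edges $(u,v)$ with $|\supp(u)|<g$. Choosing each $\sigma(u)$ uniformly from $\supp(u)$ satisfies at least a $\mu/g$ fraction of the edges in expectation. Therefore $\mu \leq g/\log^4 n \leq 1/(2\lambda)$.

For any other edge $e=(u,v)$, fix $g$ labels in $\supp(u)$. At most $g^2\lambda=\lambda^5 \leq p/(2\lambda)$ values of $t$ make two of them collide under $h_t$, and for all the remaining values the probe $(e,t)$ is good. In total, the fraction of probes that are not good is at most $1/\lambda$.
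\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:pass}]
Let $S \in \calS$ be such that the $r$th probe $(e,t)$ of the view $w=w_S$ is good, and let $u$ be the vertex of this probe. Choose $a_1,\ldots,a_g \in \supp(u)$ with distinct images under $h_t$. Fix the functions $\phi_i$ with $i \notin S$ arbitrarily. It suffices to prove the bound over the choice of the remaining functions, whose entries are independent uniform bits.

For every $i \in S$ we have $w \in W_i$. For $k \in \{1,\ldots,g\}$, let $X_k$ be the set of entries $\phi_i(\theta)$ such that $i \in S$, $\theta \in \Gamma^{W_i}$, and the $r$th coordinate of $\theta(w)$ is $h_t(a_k)$. The sets $X_1,\ldots,X_g$ are pairwise disjoint. Regard
\[Q_k=\Lambda_{u,a_k}(x)-y_{u,a_k}\]
as a polynomial over $\F$ in the entries of the functions $\phi_i$, $i \in S$. It is multilinear, because every term of~\eqref{eq:Lambda} uses at most one entry of each function.

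We first show that $Q_k$ involves only entries from $X_k$. Consider the term of~\eqref{eq:Lambda} indexed by $T$ and $\beta$. If $T \cap S=\emptyset$, the term is a constant. Otherwise $w \in W_T$, and by~\eqref{eq:B3} the term vanishes unless the $r$th coordinate of $\beta(w)$ is $h_t(a_k)$. In that case, all the entries $\phi_i(\beta|_{W_i})$ with $i \in T \cap S$ belong to $X_k$.

We next show that $Q_k$ is a nonzero polynomial of degree $2^j$. A term indexed by $T$ has degree at most $|T \cap S|$. By Item~\ref{itm:contain} of Lemma~\ref{lemma:poly}, every $T$ with $c_T \neq 0$ has size at most $2^j=|S|$, so only $T=S$ can contribute in degree $2^j$. The part of $Q_k$ of this degree is therefore
\[c_S\sum_{\beta \in \Gamma^{W_S}}x_{\beta,\, u \mapsto a_k}\cdot\prod_{i \in S}\phi_i(\beta|_{W_i}).\]
Since $W_S$ is the union of the sets $W_i$ over $i \in S$, different choices of $\beta$ give different monomials. Applying~\eqref{eq:B2} once for each of the at most $D$ views in $W_S$, we get
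\[\sum_{\beta \in \Gamma^{W_S}}x_{\beta,\, u \mapsto a_k}=x_{u \mapsto a_k} \neq 0.\]
As $c_S=\pm 1$, at least one of these monomials has a nonzero coefficient.

By Lemma~\ref{lemma:cube}, each event $Q_k=0$ has probability at most $1-2^{-2^j}$. These $g$ events depend on disjoint sets of bits and are thus independent. All of them occur when~\eqref{eq:test} holds, and the claim follows.
\end{proof}

With both claims established, the proposition is proved.
\end{proof}

It remains to choose $j$.

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
Put $j=544A$. The first item of the theorem is Proposition~\ref{prop:complete}. For the second, observe that~\eqref{eq:D} and~\eqref{eq:d} give
\[d^A \leq n^{68AD} \leq n^{272AK/(j+4)} \leq n^{K/2}.\]
By Lemma~\ref{lemma:disperse}, $W$ is dispersing with probability at least $9/10$. When it is, Proposition~\ref{prop:sound} bounds the probability in~\eqref{eq:sound} by $2n^{-K} \leq n^{-K/2} \leq d^{-A}$.
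\end{proof}

\section{The Covering Number and the Critical Number}\label{sec:cover}

In this section we prove the theorems stated in the introduction. The reductions share one scheme, which depends on two integer constants $A$ and $C$.

\paragraph{The reduction.}
The input is a Label Cover instance $\calL$ from Theorem~\ref{thm:DS} with $c=4$. Instances of bounded size can be solved directly, so we assume that $\calL$ is sufficiently large. Apply Theorem~\ref{thm:tests} with the constant $A$ to obtain $d$ and $\calD$, and put $N=d^C$. Generate $N$ independent equations as follows: sample a system $Mz=b$ from $\calD$, choose a random vector $r$ with one entry for each row of $M$, and output the equation
\begin{equation}\label{eq:single}
\langle r, Mz-b\rangle=0.
\end{equation}
The entries of $r$ are independent. They are uniform in $\{1,\ldots,d^A\}$ when working over $\Q$, and uniform in $\F_q$ when working over $\F_q$. Denote the resulting system by $\calA$.

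If $\val(\calL)=1$, then the assignments $z^0$ and $z^1$ cover $\calA$ for every outcome of the random choices. For the soundness, it suffices to assume that $\calD$ satisfies~\eqref{eq:sound} and to show that the output is a NO instance with probability $1-o(1)$ as $d$ grows.

\subsection{The Rational Field}

There are infinitely many assignments over $\Q$, so we take a union bound over the subsystems that determine them. This is the sample compression argument of Littlestone and Warmuth~\cite{LW86}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Put $k=\lceil 1/\eps\rceil$ and $A=C(k+2)+1$, and assume~\eqref{eq:sound}. If $Mz \neq b$, then~\eqref{eq:single} holds with probability at most $d^{-A}$ over $r$. Hence every fixed $z \in \Q^d$ satisfies a random equation with probability at most $2d^{-A} \leq N^{-(k+2)}$.

Let $J$ be a set of $s \leq d$ indices of equations. If these equations form a feasible system, let $z_J$ be a solution chosen as a function of these equations alone. Put $t=\lfloor s/k\rfloor+1$, and call $J$ {\em bad} if $z_J$ exists and satisfies at least $t$ equations with indices outside $J$. Those equations are independent of $z_J$, so the probability that $J$ is bad is at most
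\[N^t\cdot N^{-(k+2)t}=N^{-(k+1)t} \leq N^{-(s+1)}.\]
There are at most $N^s$ sets of size $s$. The probability that some set is bad is thus at most $(d+1)/N=o(1)$.

Suppose that no set is bad, and consider a feasible subsystem of rank $s$. Let $J$ index $s$ of its equations with linearly independent coefficient vectors. By feasibility, every equation of the subsystem, including its right-hand side, is a linear combination of the equations in $J$. So $z_J$ solves the whole subsystem. Since $J$ is not bad, the subsystem has at most $s+\lfloor s/k\rfloor \leq (1+\eps)s$ equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Apply Theorem~\ref{thm:rank} with $1$ in place of $\eps$ and with an integer $C \geq 2$ larger than $1/\eps$. In the NO case, every feasible subsystem has at most $2d=2N^{1/C}$ equations. Hence $\cov(\calA) \geq N^{1-1/C}/2$, which exceeds $N^{1-\eps}$ for sufficiently large $N$.
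\end{proof}

\subsection{Finite Fields}

Over a finite field, several assignments may complement each other and cover more equations than independent ones would. To control this, we apply~\eqref{eq:sound} to all of their affine combinations.

\begin{proof}[Proof of Theorem~\ref{thm:Fq}, Item~\ref{itm:cov}]
Put $C=\lceil 2/\eps\rceil$ and $A=Cq$, and assume~\eqref{eq:sound}. Let $k=\lfloor(1-\eps)(q-1)\log_q N\rfloor$, and fix $z_1,\ldots,z_k \in \F_q^d$. Their affine hull has at most $q^k \leq N^{q-1}$ points. Since $d^{-A}=N^{-q}$, with probability at least $1/2$ none of these points solves a system $Mz=b$ drawn from $\calD$.

Fix such a system and put $\rho_i=Mz_i-b$. If $\sum_i \mu_i\rho_i=0$ then $\sum_i\mu_i=0$, as otherwise the affine combination $(\sum_i\mu_iz_i)/(\sum_i\mu_i)$ would solve the system. It follows that some vector $r$ satisfies $\langle r,\rho_i\rangle=1$ for all $i$. Therefore $\prod_{i=1}^k\langle r,\rho_i\rangle$ is a polynomial of degree at most $k$ in $r$ that is nonzero at some point. By Lemma~\ref{lemma:RM}, it is nonzero with probability at least $q^{-k/(q-1)-1} \geq N^{-(1-\eps)}/q$.

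We conclude that a random equation is violated by all of $z_1,\ldots,z_k$ with probability at least $N^{-(1-\eps)}/(2q)$. These assignments thus cover $\calA$ with probability at most
\[\exp(-N^\eps/(2q)) \leq \exp(-d^2/(2q)).\]
The number of $k$-tuples of assignments is $q^{dk}=\exp(O(d\log d))$. By the union bound, $\cov(\calA)>k$ with probability $1-o(1)$, and this implies $\cov(\calA)>(1-\eps)(q-1)\log_q N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fq}, Item~\ref{itm:crit}]
Use the same constants $C$ and $A$, but output the vector
\[v=\big(M^Tr,~1-\langle r,b\rangle\big) \in \F_q^{d+1}\]
in place of the equation~\eqref{eq:single}. Let $X$ be the collection of the $N$ vectors so obtained. For every $(z,z_0) \in \F_q^d \times \F_q$,
\begin{equation}\label{eq:inner}
\langle v,(z,z_0)\rangle=\langle r,Mz-z_0b\rangle+z_0.
\end{equation}
If $\val(\calL)=1$, then every vector of $X$ has inner product $1$ with $(z^0,1)$ or with $(z^1,1)$. The subspace orthogonal to these two vectors avoids $X$, so $\crit(X) \leq 2$.

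Now assume~\eqref{eq:sound}, let $k=\lfloor(1-\eps)\log_q N\rfloor$, and fix a subspace $H \subseteq \F_q^{d+1}$ of dimension at most $k$. There are at most $q^k \leq N$ points $z$ with $(z,1) \in H$. With probability at least $1/2$, none of them solves a system $Mz=b$ drawn from $\calD$. In this case, the last coordinate $z_0$ vanishes on the kernel of the linear map $(z,z_0) \mapsto Mz-z_0b$ defined on $H$. So on $H$, the coordinate $z_0$ is a linear function of $Mz-z_0b$, and some $r$ makes~\eqref{eq:inner} vanish on all of $H$. This requirement consists of at most $k$ linear equations in $r$, so a uniform $r$ meets it with probability at least $q^{-k}$.

Hence a random vector $v$ lies in $H^\perp$ with probability at least $N^{-(1-\eps)}/2$, and $H^\perp$ avoids $X$ with probability at most $\exp(-d^2/2)$. Every subspace of codimension at most $k$ has the form $H^\perp$ for one of the at most $q^{(d+1)k}=\exp(O(d\log d))$ choices of $H$. With probability $1-o(1)$, none of them avoids $X$, and then $\crit(X)>(1-\eps)\log_q N$.
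\end{proof}

\subsection{A Matching Algorithm}

We end with the simple greedy argument which shows that the constants in Theorem~\ref{thm:Fq} cannot be increased.

\begin{proposition}\label{prop:greedy}
For every fixed prime power $q$, a cover and a subspace that attain the bounds in~\eqref{eq:greedy} can be found in deterministic polynomial time.
\end{proposition}

\begin{proof}
Let $X$ be a collection of $N$ nonzero vectors. A uniformly random vector is orthogonal to a $1/q$ fraction of them in expectation. By the method of conditional expectations, we can find a vector that is orthogonal to at most this fraction. Repeating this on the remaining vectors, we obtain $\ell \leq \lfloor\log_q N\rfloor+1$ vectors $u_1,\ldots,u_\ell$ such that no vector of $X$ is orthogonal to all of them. The subspace orthogonal to $u_1,\ldots,u_\ell$ has codimension at most $\ell$ and avoids $X$.

Given $N$ individually solvable equations $\langle a_i,z\rangle=b_i$, apply this procedure to the vectors $a_i$ with $b_i \neq 0$, all of which are nonzero. Each of these equations is satisfied by a nonzero multiple of one of $u_1,\ldots,u_\ell$. The other equations are satisfied by the zero vector. This gives a cover of size at most $(q-1)\ell+1$.
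\end{proof}

\end{document}
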